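# Unlabeled Histograms Are Equivalent to a Gaussian Linear Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unlabeled histogram records how many categories were seen once, twice, and so on. Its likelihood is a matrix permanent, which methods such as the nonparametric maximum likelihood estimator (NPMLE) replace by a Poisson mixture. We identify the information that it carries. Up to a polylogarithmic factor in the sample size, the unlabeled histogram is equivalent, in the sense of Le Cam, to the survival function of the Poisson mixture observed in independent Gaussian noise. The equivalence holds in a neighborhood of every distribution, with no condition on the alphabet size or on the sizes and spacing of the probabilities. As a result, the minimax risk of every label-invariant decision problem, over any class of distributions, is determined by Gaussian linear models up to the same factor. We also show that a factor of order $\log n$ is unavoidable.

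## 1 Introduction

Many data sets are lists of counts whose labels are of no interest, such as abundances of species or frequencies of words. Questions about entropy, unseen categories or fit to a power law do not change when the categories are renamed. For such questions, the relevant data are the *unlabeled histogram*, also called the fingerprint or profile.

The likelihood of an unlabeled histogram sums over all assignments of counts to categories [OSVZ04], which makes it hard to optimize and to analyze. Ma and Yang [MY25] instead treat the counts as draws from a Poisson mixture and fit the mixture by the NPMLE. They prove that this estimates the sorted distribution at the optimal rate under a separation assumption. They also prove that a localized version is optimal for entropy and other additive functionals.

Like most results in the area, these guarantees concern one loss at a time. They leave open the question behind the mixture formulation: *which tractable model carries the same information as the unlabeled histogram?* We answer it for all decision problems at once, up to a polylogarithmic factor in the sample size.

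### 1.1 Model and methodology

Let $P=(p_1\ge p_2\ge\cdots)$ be a finitely supported distribution, padded with zeros. In the *$P$-model* with sample size $n$, the counts $N_i\sim\mathrm{Poi}(np_i)$ are independent. The unlabeled histogram is $(\varphi_j)_{j\ge1}$, where $\varphi_j=\#\{i:N_i=j\}$. We denote its law by $\mathsf H_n(P)$. Define

$$
F_P(j)=\sum_i \mathrm{poi}(j,np_i),\qquad S_P(j)=\sum_{l\ge j}F_P(l),\qquad V_P(j)=\sqrt j+jF_P(j).
$$

If $P$ has $k$ atoms and $\pi_P=\frac1k\sum_i\delta_{p_i}$, then $F_P/k$ is the Poisson mixture $f_{\pi_P}$ of [MY25], and $S_P/k$ is its survival function.

Given a reference distribution $R=(r_i)$, let $\mathsf G_{n,R}(P)$ be the law of

$$
Y_j=S_P(j)+\sqrt{V_R(j)}\,Z_j,\qquad 1\le j\le 4n,\qquad Z_j\overset{\text{iid}}{\sim}N(0,1). \tag{1}
$$

The mean is linear in $k\pi_P$, and the noise is independent with known variance. The reference $R$ serves only to fix that variance. We use (1) on the neighborhood

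$$
\mathcal N_n(R)=\Big\{P:\ \max_i|\sqrt{np_i}-\sqrt{nr_i}|\le1,\quad \tfrac14V_R(j)\le V_P(j)\le4V_R(j)\ \ \forall j\le4n\Big\}.
$$

Our main result, Theorem 1, says that for a polylogarithmic $L$ and every $R$,

$$
\mathsf H_{n/L}\ \preceq\ \mathsf G_{n,R}\ \preceq\ \mathsf H_{nL}\qquad\text{on }\mathcal N_n(R).
$$

Here $\preceq$ means that the data on the left can be simulated from the data on the right, without knowing $P$, up to vanishing total variation error.

The variance in (1) has a simple origin. By the Poisson Poincaré inequality, a statistic $\sum_i g(N_i)$ has variance at most $\sum_j (g(j)-g(j-1))^2\,jF_P(j)$. Model (1) treats this bound as exact. The added term $\sqrt j$ is roughly the contribution of one more category of mean $j$.

### 1.2 The mixture model under the $P$-model

The theorem confirms that the mixture $f_{\pi_P}$ is the right summary of $P$. However, independent sampling from that mixture has the wrong noise, because it makes the number of categories at each frequency random.

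For example, let $k=3u$. Let $P$ and $Q$ use the masses $\frac1{6u},\frac2{6u},\frac3{6u}$, with multiplicities $(u,u,u)$ and $(u+1,u-2,u+1)$ respectively. Once $n\ge Ck\log k$, the histogram reveals the multiplicities with high probability. In contrast, $\chi^2(\pi_Q\|\pi_P)=18/k^2$. So $k$ independent draws from the two mixtures are within $3/\sqrt k$ in total variation, whatever the value of $n$.

### 1.3 Applications to symmetric inference

Since Theorem 1 compares experiments, it does not depend on a choice of functional or loss.

- *Minimax risks.* For any class of distributions and any bounded label-invariant loss, the minimax risk is sandwiched by Gaussian minimax risks (Theorem 2). The target need not be additive or continuous, and the class need not be convex.
- *Lower bounds.* The Gaussian second moment method applies to an arbitrary unlabeled null hypothesis, even though its law is not a product measure (Corollary 1).
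- *Dimension.* The simulation uses only $O(n^{1/3}\log n)$ linear combinations of the $Y_j$, however large the alphabet is.

Section 2 develops two local expansions of the histogram law. Section 3 states the main results, and Section 4 discusses their limits. Proofs are in the appendices.

### 1.4 Related work

**Functional estimation.** Optimal rates are known for many individual functionals [JVHW15, WY16]. Unified methods include profile maximum likelihood [ADOS17, HS21], local moment matching [HJW18] and the NPMLE [MY25]. Valiant and Valiant [VV11b] showed that linear estimators are nearly minimax for a broad class of additive functionals. None of these results compares experiments.

**Approximations of the fingerprint.** Valiant's wishful thinking theorem [Val11] approximates the fingerprint by independent Poisson variables when all categories are rare. Central limit theorems [VV11a, DKS16] approximate its low-count part by a discretized Gaussian when all variances are large. These are the closest earlier results. They do not cover frequency ranges occupied by only a few categories, where the fingerprint is far from both approximations.

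**Permutation mixtures.** The comparison between fixed and random parameters goes back to Robbins [Rob51]. Han and Niles-Weed [HN24] and Liang and Han [LH25] bound the $\chi^2$ divergence between shuffled data and its i.i.d. counterpart at a given parameter. For Poisson counts, this divergence grows with the range of the means. We compare whole families, and the range is unrestricted.

**Techniques.** Local Gaussian equivalence followed by a pilot estimate is the approach of Nussbaum [Nus96]. We also borrow:

- expansions around a common measure [Roo00, HN24];
- smoothly localized moments [HJW18, HS21];
- Bernoulli decompositions [BX99];
- Gaussian cloning and simulation through nearly positive kernels [BBH18, LBP24].

The step that is new, to our knowledge, regroups the categories using complex-valued means.

### 1.5 Notation

We write $\mathrm{poi}(j,x)=e^{-x}x^j/j!$. The letters $C,c$ denote positive universal constants, and $n$ is assumed to exceed a universal constant. The total variation norm of a complex measure is $\|\cdot\|_1$, and $\mathrm{TV}$ is half the corresponding distance. Throughout,

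$$
\lambda=\lceil\log n\rceil,\qquad d=100\lambda,\qquad w=\lambda^4,\qquad L=\lambda^{100},\qquad \epsilon=1/L .
$$

No attempt is made to optimize these exponents.

## 2 The Poisson regime

### 2.1 Counting with power series

Identify a histogram $\varphi$ with the monomial $\prod_{j\ge1}X_j^{\varphi_j}$. Finite complex measures on histograms then form a commutative Banach algebra under $\|\cdot\|_1$. Multiplication corresponds to pooling independent groups of categories. For $z\in\mathbb C$ and a finite family $\xi$ of complex numbers, put

$$
\mathsf p(z)=e^{-\epsilon z}\Big(1+\sum_{j\ge1}X_j\frac{(\epsilon z)^j}{j!}\Big),\qquad \mathsf p(\xi)=\prod_i\mathsf p(\xi_i).
$$

With $\theta_i=np_i$, we have $\mathsf H_{n/L}(P)=\mathsf p(\theta)$. Complex means give measures of total mass one that need not be positive.

Poisson thinning splits a sample into independent smaller samples. This can be done from the unlabeled histogram, by first naming the observed categories arbitrarily.

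### 2.2 Basic properties of groups of counts

A group of categories with similar means depends on those means through their power sums. The next two propositions quantify this dependence. For an integer $b\ge1$, define the local coordinate

$$
a_b=(bw)^2,\qquad t_b(z)=\frac{z-a_b}{bw^2}.
$$

**Proposition 1 (frequent categories).** Fix $C_0\ge10$. There is a constant $C_1=C_1(C_0)$ such that the following holds for large $n$.

Let $b\ge\lambda^6$ and $K\ge1$, and let $\sqrt{\theta_1},\dots,\sqrt{\theta_K}\in[bw-1,(b+2)w+1]$. Let $\nu$ be the law of a uniformly shuffled vector of independent $\mathrm{Poi}(\epsilon\theta_i)$ counts. For real sequences $\delta=(\delta_m)_{m\ge1}$, put

$$
\|\delta\|=C_1\lambda^{-9/2}K^{-1/2}\sup_m C_0^{-m}|\delta_m| .
$$

Then there are multilinear maps $\Lambda_\ell$, $\ell\ge1$, whose values are functions of $\nu$-mean zero, with these properties:

(a) $\|\Lambda_\ell(\delta^1,\dots,\delta^\ell)\|_{L^d(\nu)}\le\prod_{a=1}^\ell\|\delta^a\|$.

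(b) Suppose $\xi\in\mathbb C^K$ is closed under conjugation and $|t_b(\xi_i)|\le C_0$ for all $i$. Let $\delta_m=\sum_i t_b(\xi_i)^m-\sum_it_b(\theta_i)^m$. Then $\mathsf p(\xi)$ is the image of
$$\Big(1+\sum_\ell\Lambda_\ell(\delta,\dots,\delta)\Big)\nu$$
under the map from counts to histograms.

The factor $K^{-1/2}$ is essential. It allows the power sums of $K$ means to be perturbed by as much as their sampling error.

**Proposition 2 (rare categories).** Let $B\ge1$ satisfy $\sqrt\epsilon B\le c$. Let $\theta$ and $\xi$ be finite families with $\theta_i\in[0,B]$ and $|\xi_i|\le B$, and put $W_m=\sum_i\theta_i^m$. If

$$
\Big|\sum_i\xi_i^m-W_m\Big|\le B^m\sqrt{1+W_m}\qquad\text{for all }m\ge1,
$$

then $\|\mathsf p(\xi)-\mathsf p(\theta)\|_1\le C\sqrt\epsilon B$.

Both propositions are proved in Appendix B.

## 3 Theoretical guarantees

### 3.1 Equivalence with the Gaussian model

**Theorem 1.** For every distribution $R$, there are Markov kernels $\mathsf K_1,\mathsf K_2$, depending only on $n$ and $R$, such that for all $P\in\mathcal N_n(R)$:

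(a) $\mathrm{TV}\big(\mathsf K_1\mathsf H_{nL}(P),\ \mathsf G_{n,R}(P)\big)\le 1/n$;

(b) $\mathrm{TV}\big(\mathsf K_2\mathsf G_{n,R}(P),\ \mathsf H_{n/L}(P)\big)\le 1/\log n$.

The kernel $\mathsf K_2$ depends on $Y$ only through $O(n^{1/3}\log n)$ linear combinations of its coordinates.

Part (b) is the substantial direction. It says that noisy linear measurements suffice to reproduce the entire joint law of the histogram. No central limit theorem is involved, and a frequency range may hold any number of categories, including one.

The proof has three main steps.

1. *Cutting.* We want to divide the frequency axis into short ranges and simulate each range separately. Noisy data cannot determine the power sums of the means within a sharply cut range. They determine only smoothly weighted power sums, which count a category near a cut partly on each side.
2. *Regrouping.* We replace the real means near each cut by two families of complex numbers, one for each side. Each family has exactly the smoothly weighted power sums up to degree $d$. By Proposition 1, this barely changes the histogram law. After regrouping, the law is a product of factors that are governed by linear functionals of $S_P$.
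3. *Sampling.* Each factor is a power series in those functionals. Substituting independent unbiased estimates gives a random measure that is nearly positive and has nearly the correct mean. We sample from its positive part. The range containing the rare categories is handled by Proposition 2.

The complete proof is in Appendices C.1 and C.2.

### 3.2 Minimax risks over arbitrary classes

Let $\Theta$ be any class of finitely supported distributions. Let the loss take values in $[0,1]$ and depend on $P$ only through its sorted masses. Estimating a symmetric functional to a given accuracy and testing a symmetric property are both of this form.

Write $\mathfrak R_n$ for the minimax risk over $\Theta$ based on $\mathsf H_n$. Write $\mathfrak G_n(R)$ for the minimax risk over $\Theta\cap\mathcal N_n(R)$ in model (1), taken to be zero if this set is empty.

**Theorem 2.** For every such class and loss,

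$$
\mathfrak R_{2nL}-\frac2n\ \le\ \sup_R\mathfrak G_n(R)\ \le\ \mathfrak R_{n/L}+\frac1{\log n}.
$$

Thus the sample complexity of every label-invariant problem agrees, up to polylogarithmic factors and a vanishing change in risk, with that of its hardest Gaussian subproblem. The proof, in Appendix C.3, chooses $R$ from a pilot sample.

Theorem 1(b) and the Gaussian second moment identity also give a general tool for lower bounds.

**Corollary 1.** Let $P,P'$ be independent draws from a prior $\Pi$ on $\mathcal N_n(R)$. Then

$$
\mathrm{TV}\Big(\int\mathsf H_{n/L}(P)\,d\Pi,\ \mathsf H_{n/L}(R)\Big)\le\frac12\Big(\mathbb E\exp\sum_{j\le4n}\frac{(S_P-S_R)(j)\,(S_{P'}-S_R)(j)}{V_R(j)}-1\Big)^{1/2}+\frac2{\log n}.
$$

### 3.3 Necessity of a logarithmic factor

**Theorem 3.** There is a universal $C$ such that, with $n_0=Cn/\log n$, some $R$ and some $P\in\mathcal N_n(R)$ satisfy

$$
\sum_j|F_P(j)-F_R(j)|\le n^{-14}\qquad\text{and}\qquad \mathrm{TV}\big(\mathsf H_{n_0}(P),\mathsf H_{n_0}(R)\big)\ge1-n^{-1/10}.
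$$

In particular, $\mathrm{TV}(\mathsf G_{n,R}(P),\mathsf G_{n,R}(R))\le1/n$.

Hence Theorem 1(b) fails if $L$ is replaced by a small multiple of $\log n$. The same example defeats independent sampling from the Poisson mixture. It is also invisible to the expectation of every statistic $\sum_i g(N_i)$ with $|g|\le n^{10}$. The successful test multiplies the centered counts of about $\log n$ categories of similar frequency. The proof is in Appendix C.4.

## 4 Discussion

### 4.1 The logarithmic factor

Theorems 1 and 3 place the best possible $L$ between a multiple of $\log n$ and $\lceil\log n\rceil^{100}$. We do not determine it. The equivalence transfers polynomial rates, but it does not distinguish a sample complexity of $k$ from one of $k/\log k$. By Theorem 3, model (1) cannot do so for all problems.

### 4.2 Sampling and computation

Poisson samples and samples of fixed size simulate each other, at the cost of a factor of two and an exponentially small error. The simulation uses subsampling, which needs no labels, so the results also apply to multinomial data. The kernel $\mathsf K_2$ includes a nonconvex search, and we make no claim about its running time.

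## Appendix A. Preliminaries

Besides Chernoff and Bernstein bounds, we use two published moment inequalities.

- Real martingale differences $D_i$ satisfy $\|\sum_iD_i\|_d^2\le(d-1)\sum_i\|D_i\|_d^2$ [Rio09].
- A Wick product of $\ell$ jointly Gaussian centered variables, with standard deviations $s_a$, has $L^d$ norm at most $d^{\ell/2}\sqrt{\ell!}\prod_a s_a$ [Jan97].

We also use the following elementary bound. For probability measures $\nu_b$ and complex measures $\nu_b'$,

$$
\Big\|\bigotimes_b\nu_b'-\bigotimes_b\nu_b\Big\|_1\le\prod_b\big(1+\|\nu_b'-\nu_b\|_1\big)-1. \tag{2}
$$

### A.1 Poisson tails and polynomials

Define polynomials $\mathcal C_m$ by $\sum_m\mathcal C_m(v;a)z^m/m!=(1+z)^ve^{-az}$.

**Lemma 1.** Let $N\sim\mathrm{Poi}(x)$.

(a) For $s\ge3$, $\ \mathbb P(|\sqrt N-\sqrt x|\ge s)\le2\min(1,x)e^{-s^2}$.

(b) For $j\ge1$, $\ \mathrm{Var}\,\mathbf 1\{N\ge j\}\le C\sqrt j\,\mathrm{poi}(j,x)$.

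(c) We have $\mathbb E\,\mathcal C_m(N;a)=(x-a)^m$ and $\mathcal C_m(v+1;a)-\mathcal C_m(v;a)=m\,\mathcal C_{m-1}(v;a)$. For integers $v\ge0$,
$$|\mathcal C_m(v;a)|\le\big(5(|v-a|+\sqrt{mv})\big)^m.$$

*Proof.* (a) Use the Chernoff bound and $v\log(v/x)-v+x\ge(\sqrt v-\sqrt x)^2$. For $x<1$, use instead $\mathbb P(N\ge l)\le x^l/l!\le xe^{-l}$, valid for $l\ge9$.

(b) If $x\le j$, then $\mathbb P(N\ge j)/\mathrm{poi}(j,x)\le\sum_{l\ge0}\prod_{a=1}^l(1+a/j)^{-1}$. If $x\ge j$, then $\mathbb P(N<j)/\mathrm{poi}(j,x)\le\sum_{l=1}^j\prod_{a<l}(1-a/j)$. Both sums are $O(\sqrt j)$.

(c) The identities follow from the generating function. Since $|1+z|\le e^{\Re z+|z|^2/2}$, the generating function is at most $e^{3m/2}$ on the circle $|z|=m/(|v-a|+\sqrt{mv})$. Apply Cauchy's estimate. ∎

### A.2 Prescribed power sums

**Lemma 2.** Let $s_1,\dots,s_K$ be real with $|s_m|\le K\varrho^m$. Then there is $\xi\in\mathbb C^K$, closed under conjugation, with $|\xi_i|\le16\varrho$ and $\sum_i\xi_i^m=s_m$ for all $1\le m\le K$.

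*Proof.* Let $G(z)=\exp(-\sum_{m\le K}s_mz^m/m)$, and let $\tilde G$ be its Taylor polynomial of degree $K$. On $|z|=1/(2\varrho)$ we have $|G|\le2^K$. Hence, on $|z|\le1/(16\varrho)$,

$$
|G-\tilde G|\le 2^K8^{-K}/7<(15/16)^K\le|G| .
$$

So $\tilde G(z)=\prod_{i\le K}(1-\xi_iz)$ has no zero in this disc, which bounds the $\xi_i$. Finally, $\log\tilde G-\log G=O(z^{K+1})$ identifies their power sums. ∎

### A.3 Simulation from unbiased estimates

**Lemma 3.** Let $\nu$ be a probability measure. Let $\Lambda_\ell$ be multilinear maps from a real normed space to mean-zero functions, with $\|\Lambda_\ell(u_1,\dots,u_\ell)\|_{L^d(\nu)}\le\prod_a\|u_a\|$.

Suppose $\|u\|\le1/8$. Let $\hat u_1,\dots,\hat u_d$ be independent random vectors in a fixed finite-dimensional subspace, with

$$
\|\mathbb E\hat u_a-u\|+\mathbb E\big[\|\hat u_a\|\mathbf 1\{\|\hat u_a\|>1/8\}\big]\le\tau .
$$

Then, from the $\hat u_a$ and without knowing $u$, one can generate a sample whose law is within $C(\tau+2^{-d})$ in $\|\cdot\|_1$ of $(1+\sum_\ell\Lambda_\ell(u,\dots,u))\nu$.

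*Proof.* Replace $\hat u_a$ by zero when its norm exceeds $1/8$. The resulting bias is at most $\tau$.

Put $h=\sum_{\ell\le d}\Lambda_\ell(\hat u_1,\dots,\hat u_\ell)$, and sample from the normalized positive part of $(1+h)\nu$. Since $\|h\|_d\le1/7$, the negative part has mass at most $\int|h|^d\,d\nu\le7^{-d}$. So the measure we sample from is within $2\cdot7^{-d}$ of $(1+h)\nu$.

By independence, $\mathbb Eh=\sum_{\ell\le d}\Lambda_\ell(\mathbb E\hat u_1,\dots,\mathbb E\hat u_\ell)$. This differs from the target series in $L^1(\nu)$ by at most $\tau\sum_\ell\ell\,8^{1-\ell}+8^{-d}$. ∎

## Appendix B. Proofs in Section 2

### B.1 Proof of Proposition 1

**Step 1: a common base measure.** Write $P_z(j)=e^{-\epsilon z}(\epsilon z)^j/j!$. Let $x_-=(bw-1)^2$ and $x_+=((b+2)w+1)^2$. For $x\in\{x_-,x_+\}$ and $z=x(1+u)$ with $d|u|\le1$,

$$
\|P_z/P_x\|_{L^d(P_x)}^d=\exp\{\epsilon x(|1+u|^d-1-d\,\Re u)\}\le\exp(C\epsilon xd^2|u|^2).
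$$

So this norm is at most $C$ when $|u|\le u_0=\min\{1/d,(\epsilon xd)^{-1/2}\}$. By the Schwarz lemma, $\|P_z/P_x-1\|_{L^d(P_x)}\le C|u|/u_0$ there. When $|t_b(z)|\le2C_0$, we have $|u|\le CC_0/b$, and the bound is at most

$$CC_0\big(d/b+w\sqrt{\epsilon d}\big)\le CC_0\lambda^{-5}.$$

Let $\mu$ be $\min(P_{x_-},P_{x_+})$, normalized to a probability measure. The normalizing constant is $1-O(C_0\lambda^{-5})$, and at each $j$ the minimum equals one of the two measures. Therefore $y_z=P_z/\mu-1$ has $\mu$-mean zero and satisfies

$$
\|y_z\|_{L^d(\mu)}\le\eta:=CC_0\lambda^{-5}\qquad\text{for }|t_b(z)|\le2C_0 .
$$

Since $x\mapsto P_x(j)$ is unimodal, we also have $P_{\theta_i}\ge0.99\mu$.

**Step 2: expansion.** Consider series $E=\sum_{q\ge0}E_q$, where $E_q$ is a symmetric function of $q$ variables with $\mu$-mean zero in each variable. Multiply such series by the symmetrized tensor product. For $\kappa\ge1$, the norm $|E|_\kappa=\sum_q\kappa^q\|E_q\|_{L^d(\mu^q)}$ is submultiplicative. Define a function of $J$ variables by

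$$
\Pi_JE(v_1,\dots,v_J)=\sum_{q\le J}\binom Jq^{-1}\sum_{T\subseteq[J],\,|T|=q}E_q(v_T).
$$

If $E$ has degree at most $J$ and $E'$ has degree at most $K-J$, then $\Pi_K(EE')$ is the symmetrization of $\Pi_JE\otimes\Pi_{K-J}E'$. In particular, with $Z=\prod_i(1+y_{\theta_i})$, the function $\Pi_KZ$ is the density of $\nu$ with respect to $\mu^K$. The same holds with $\xi$ in place of $\theta$.

Expand the $q$-th tensor power as $y_z^{\,q}=\sum_mc_{q,m}t_b(z)^m$. The coefficients are real, and Cauchy's estimate gives $\|c_{q,m}\|_d\le\eta^q(2C_0)^{-m}$. Set $\kappa=4\sqrt d$ and

$$
A(\delta)=\sum_{q\ge1}\frac{(-1)^{q-1}}q\sum_{m\ge1}\delta_mc_{q,m}.
$$

Then

$$
|A(\delta)|_\kappa\le2\kappa\eta\sup_mC_0^{-m}|\delta_m|. \tag{3}
$$

For $\xi$ and $\delta$ as in (b), taking logarithms gives $\prod_i(1+y_{\xi_i})=Ze^{A(\delta)}$. So (b) holds with

$$
\Lambda_\ell(\delta^1,\dots,\delta^\ell)=\frac{\Pi_K\big(ZA(\delta^1)\cdots A(\delta^\ell)\big)}{\ell!\ \Pi_KZ}.
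$$

These functions have $\nu$-mean zero, and they vanish for $\ell>K$.

**Step 3: the norm bound.** Let $E$ have no terms of degree below $\ell$, where $1\le\ell\le K$. We claim that

$$
\big\|\Pi_K(ZE)/\Pi_KZ\big\|_{L^d(\nu)}\le2(\ell/K)^{\ell/2}|E|_\kappa . \tag{4}
$$

Since $2\ell^{\ell/2}/\ell!\le(2e)^\ell$, inequalities (3) and (4) give (a).

To prove (4), write $1+y_{\theta_i}=0.99+0.01\rho_i$. Here $\rho_i=1+100y_{\theta_i}$ is a probability density with respect to $\mu$, and $|\rho_i|_1\le2$. Let $I$ include each index independently with probability $0.01$, and put $Z_I=\prod_{i\in I}\rho_i$. Then

$$Z=\mathbb E Z_I,\qquad \Pi_KZ\ge0.99^K.$$

Let $J=K-|I|$. If $J\ge K/2$, let $E^I$ be the part of $E$ of degree at most $J$. Otherwise let $E^I=0$.

In both cases $|E-E^I|_1\le4^{|I|-K/2}|E|_\kappa$. Hence $\mathbb E\,\Pi_K(Z_I(E-E^I))$ has $L^d(\mu^K)$ norm at most

$$2^{-K}\,\mathbb E8^{|I|}\,|E|_\kappa=0.535^K|E|_\kappa.$$

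Its contribution to the left side of (4) is at most $(0.535/0.99)^K|E|_\kappa$. This is at most $(\ell/K)^{\ell/2}|E|_\kappa$, because $(\ell/K)^{\ell/2}\ge e^{-K/(2e)}$.

For the other part, when $J\ge K/2$, the functions $\Pi_K(Z_IE^I)$ and $\Pi_KZ_I$ are the symmetrizations of $\bigotimes_{i\in I}\rho_i\otimes\Pi_JE$ and $\bigotimes_{i\in I}\rho_i\otimes1$. The function $(u,v)\mapsto|u|^d/v^{d-1}$ is jointly convex. Apply Jensen's inequality to the averages over permutations and over $I$. This bounds the contribution to (4) by $\max_{J\ge K/2}\|\Pi_JE\|_{L^d(\mu^J)}$.

Applying the martingale inequality once in each of the $q$ variables gives

$$\|\Pi_JE_q\|_d\le d^{q/2}\binom Jq^{-1/2}\|E_q\|_d.$$

Since $\binom Jq\ge(J/q)^q$,

$$
\|\Pi_JE\|_d\le|E|_\kappa\max_{\ell\le q\le J}\Big(\frac q{16J}\Big)^{q/2}\le(\ell/K)^{\ell/2}|E|_\kappa .
$$

The last step holds because the expression under the maximum decreases in $q$ for $q\le J$. This proves (4). ∎

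### B.2 Proof of Proposition 2

Put $u=\epsilon z$. For $|u|\le1/10$, the element $\mathsf p(z)-1=\sum_j(X_j-1)e^{-u}u^j/j!$ has norm at most $1/4$. The logarithmic series therefore gives

$$
\log\mathsf p(z)=\sum_{j\ge1}(X_j-1)\frac{u^j}{j!}\,g(u),\qquad g(u)=e^{-u}\sum_{q\ge0}\frac{(1-\mathsf p(z))^q}{q+1}.
$$

Here $\|g(u)\|_1\le2$, so its Taylor coefficients satisfy $\|g_l\|_1\le2\cdot10^l$.

It follows that $\mathsf p(\xi)=\mathsf p(\theta)e^A$ with $A=\sum_j(X_j-1)A_j$, where

$$A_j=\frac1{j!}\sum_{l\ge0}g_l\,\epsilon^{j+l}\Big(\sum_i\xi_i^{j+l}-W_{j+l}\Big).$$

Using $W_{j+l}\le B^lW_j$, we obtain

$$
\|A_j\|_1\le\frac{4(\epsilon B)^j}{j!}\sqrt{1+W_j}. \tag{5}
$$

Next, let $\theta'$ be any subfamily of $\theta$, with power sums $W_j'$. Each $\mathsf p(\theta_i')$ dominates $\alpha_i(1+X_j)/2$, where $\alpha_i=(\epsilon\theta_i')^j/j!$. So $\mathsf p(\theta')$ is a mixture of probability measures, each multiplied by $((1+X_j)/2)^M$, where $M$ is a sum of independent $\mathrm{Bern}(\alpha_i)$ variables. We have

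$$\big\|(X_j-1)\big(\tfrac{1+X_j}2\big)^M\big\|_1\le\frac2{\sqrt{M+1}},\qquad \mathbb E\frac1{M+1}\le\min\Big\{1,\frac1{\mathbb EM}\Big\}.$$

Therefore

$$
\|(X_j-1)\mathsf p(\theta')\|_1\le C\big(1+\epsilon^jW_j'/j!\big)^{-1/2}. \tag{6}
$$

Fix $q\ge1$. Sort $\theta$ and deal its entries cyclically into $q$ subfamilies. Each subfamily has $W_j'\ge W_j/q-B^j$ for all $j$. Since $\epsilon B\le1$,

$$1+\frac{\epsilon^jW_j'}{j!}\ge\frac{\epsilon^j(1+W_j)}{2q\,j!}.$$

By (5) and (6), each subfamily satisfies

$$\|A\,\mathsf p(\theta')\|_1\le C\sqrt q\sum_j\frac{(\sqrt\epsilon B)^j}{\sqrt{j!}}\le C\sqrt{q\epsilon}\,B.$$

Multiplying these $q$ bounds gives $\|A^q\mathsf p(\theta)\|_1\le(C\sqrt{q\epsilon}B)^q$. Divide by $q!$ and sum over $q\ge1$. ∎

## Appendix C. Proofs in Section 3

### C.1 Proof of Theorem 1(a)

Split the data into $2d+1$ independent batches, each consisting of $T=\lambda^5$ independent samples of size $n$. In each batch, let $\hat S(j)$ be the average of $\#\{i:N_i\ge j\}$ over the $T$ samples. It is unbiased for $S_P(j)$.

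By Lemma 1(b), the variance in one sample is at most $C\sqrt jF_P(j)\le CV_R(j)/\sqrt j$. Also $V_R(j)/\sqrt j\ge1$. So Bernstein's inequality gives, outside probability $e^{-c\lambda^2}$,

$$
\frac{(\hat S(j)-S_P(j))^2}{V_R(j)}\le\frac{C\lambda^2}{T\sqrt j}\qquad\text{for all }j\le4n .
$$

Divide the coordinates into blocks $B_b=\{j:b\lambda\le\sqrt j<(b+1)\lambda\}$. On $B_b$, use the norm $\|u\|^2=d\sum_{j\in B_b}u_j^2/V_R(j)$. Since $\sum_{j\in B_b}j^{-1/2}\le C\lambda$, the preceding event implies $\|\hat S-S_P\|^2\le C/\lambda$ on every block.

Condition on the estimate $\hat S^0$ from the first batch, and assume it satisfies this bound. On a block, let $\nu=N(\hat S^0,\operatorname{diag}V_R)$ and $u=S_P-\hat S^0$. The target Gaussian has density $1+\sum_\ell\Lambda_\ell(u,\dots,u)$ with respect to $\nu$. Here $\ell!\,\Lambda_\ell(u_1,\dots,u_\ell)$ is the Wick product of the variables $\sum_ju_{a,j}(Y_j-\hat S^0(j))/V_R(j)$. These maps satisfy the hypothesis of Lemma 3.

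Apply Lemma 3 on each block with the estimates $\hat S-\hat S^0$. Use $d$ batches for the even blocks and the other $d$ for the odd blocks. The second moments are polynomial in $n$, so we may take $\tau\le n^{-50}$.

It remains to check independence across blocks. Condition every count in these $2d$ batches on $|\sqrt{N_i}-\sqrt{np_i}|<\lambda/3$. By Lemma 1(a), this changes the law and the means by at most $e^{-c\lambda^2}$, and the counts remain independent. Each count then affects the randomness of at most one block of each parity. So the outputs of the blocks are independent.

There are $O(\sqrt n)$ blocks, and (2) completes the proof. ∎

### C.2 Proof of Theorem 1(b)

Write $\theta_i=np_i$. Call a quantity *negligible* if it is at most $n^{Cd}e^{-c\lambda^4}$ in absolute value. Such quantities are below $n^{-100}$.

**Step 1: cuts.** Let $b_0=\lambda^6$, and let $b_1$ be the least integer with $b_1w>\sqrt n$. For $b_0\le b\le b_1$, the *cell* $[bw,(b+1)w)$ holds the indices

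$$J_b=\{i:bw\le\sqrt{nr_i}<(b+1)w\}.$$

Let $J_*$ consist of all remaining indices. We have $|J_b|\le n$. Because $\sum_inr_i=n$, only $O(n^{1/3})$ cells are nonempty.

Divide each cell into $\lambda^2$ *slots* of length $\lambda^2$, and choose one *cut slot* as follows.

- If some slot is empty, choose it and call the cell *sparse*.
- Otherwise call the cell *dense*. Choose a slot such that, on each side of it, the cell holds at least $d$ indices and at least as many indices as the slot itself.

Such a slot exists in a dense cell. A slot holding more indices than all slots to its left at least doubles the running total, so there are at most $\log_2n+1$ of them. The same holds on the right. We exclude these slots, together with the first $d$ and the last $d$ slots.

Let $c_b$ be the midpoint of the cut slot, and put

$$
\chi_b(v)=\mathbf 1\{v\ge c_b^2/2\},\qquad \psi_b(x)=\mathbb E\,\chi_b(\mathrm{Poi}(x/2)).
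$$

Since $P\in\mathcal N_n(R)$, Lemma 1(a) gives

$$
\sum_{i\text{ not in the cut slot}}\big|\psi_b(\theta_i)-\mathbf 1\{i\text{ lies to its right}\}\big|\quad\text{is negligible.} \tag{7}
$$

**Step 2: linear functionals.** Let $1\le m\le d$. For $b_0\le b<b_1$, take $f=t_b^m$ and define

$$
U_{b,m}(x)=\psi_b(x)\big(f(x)-f(a_b)\big)-\psi_{b+1}(x)\big(f(x)-f(a_{b+1})\big).
$$

For the lowest range, labeled $*$, take $f(x)=x^m$ and define

$$
U_{*,m}(x)=f(x)-\psi_{b_0}(x)\big(f(x)-f(a_{b_0})\big).
$$

Let $k_b$ be the number of indices lying strictly between cut slots $b$ and $b+1$.

**Lemma 4.** For each $b$, including $*$, there are weights $\gamma_{b,m}$, depending only on $n$ and $R$, such that

$$\sum_iU_{b,m}(\theta_i)-\langle\gamma_{b,m},S_P\rangle$$

is negligible for all $P$. For $b\ne*$, the weights are supported on $\{j:bw\le\sqrt j<(b+2)w\}$, and

$$
\sum_j\gamma_{b,m}(j)^2V_R(j)\le C^mw(1+k_b). \tag{8}
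$$

For every $Q=(q_i)\in\mathcal N_n(R)$,

$$
\sum_j\gamma_{*,m}(j)^2V_R(j)\le\lambda^{31}(C\lambda^{20})^{2m}\Big(1+\sum_{i\text{ left of cut slot }b_0}(nq_i)^m\Big). \tag{9}
$$

*Proof.* Split $N\sim\mathrm{Poi}(x)$ into independent $N',N''\sim\mathrm{Poi}(x/2)$. For $b\ne*$, Lemma 1(c) shows that

$$\hat f(N')=\Big(\frac2{bw^2}\Big)^m\mathcal C_m(N';a_b/2)$$

is unbiased for $f(x)$. In the definition of $U_{b,m}$, replace $f(x)$ by $\hat f(N')$ and each $\psi(x)$ by $\chi(N'')$. Call the result $G(N',N'')$, and put $g(j)=\mathbb E[G\mid N=j]$.

Then $g(0)=0$ and $\mathbb Eg(N)=U_{b,m}(x)$. Hence $\sum_iU_{b,m}(\theta_i)=\sum_j\gamma(j)S_P(j)$, where

$$
\gamma(j)=g(j)-g(j-1)=\tfrac12\,\mathbb E[\Delta_1G+\Delta_2G\mid N=j-1]
$$

and $\Delta_1,\Delta_2$ are forward differences in the two arguments.

Call $\{j:\sqrt j\in[c_b-\lambda^2/4,\ c_{b+1}+\lambda^2/4]\}$ the window. Outside the window, both differences vanish except with conditional probability $e^{-c\lambda^4}$, by binomial tail bounds. They are always at most $(n+j)^{Cd}$. Also $\sum_j(n+j)^{Cd}S_P(j)\le n^{C'd}$, since the total count is $\mathrm{Poi}(n)$. So restricting $\gamma$ to the window causes a negligible error, and we let $\gamma_{b,m}$ be this restriction.

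Inside the window, $|2N'-j|\le bw^2$ except with conditional probability $e^{-cw^2}$. On that event, Lemma 1(c) gives

$$|\hat f|\le C^m,\qquad |\Delta\hat f|\le C^m/(bw^2)\le C^m/\sqrt j.$$

Each $\Delta\chi$ is the indicator of one value of $N''$, whose conditional probability is at most $1/\sqrt j$. Thus $|\gamma(j)|\le C^m/\sqrt j$, and the left side of (8) is at most

$$C^m\sum_{j\in\text{window}}\big(j^{-1/2}+F_R(j)\big).$$

The first terms sum to at most $Cw$. Up to a negligible error, the second terms sum to at most the number of indices in the two cut slots and between them. This number is at most $3k_b$ by Step 1, which proves (8).

For $b=*$, use $\hat f(N')=2^m\mathcal C_m(N';0)$ and the window $\sqrt j\le c_{b_0}+\lambda^2/4$. The truncation error is negligible as before. In this window $j\le2\lambda^{20}$ and $|\gamma(j)|\le(C\lambda^{20})^m$. Moreover, $\gamma(j)=0$ for $j<m$.

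Now use $V_R\le4V_Q$ and $\mathbb P(\mathrm{Poi}(x)\ge m)\le x^m$. The indices in the cut slot are no more numerous than those to its left in the same cell, and each of the latter has $nq_i\ge1$. Indices to the right contribute negligibly. This proves (9). ∎

**Step 3: a preliminary fit.** Put $D=2d+1$. Draw independent vectors $Z^a\sim N(0,\operatorname{diag}V_R)$, for $0\le a<D$, with average $\bar Z$. The vectors

$$Y^a=Y+\sqrt D\,(Z^a-\bar Z)$$

are independent with law $N(S_P,D\operatorname{diag}V_R)$.

Call $b$ *active* if $b=*$ or if $J_b\cup J_{b+1}$ is nonempty. Let $\sigma_{b,m}$ be the standard deviation of $\langle\gamma_{b,m},Y^a\rangle$. Choose $Q\in\mathcal N_n(R)$ such that

$$|\langle\gamma_{b,m},S_Q-Y^0\rangle|\le2\lambda\sigma_{b,m}\qquad\text{for all active }b\text{ and all }m\le d.$$

To make this choice measurable, take the first such $Q$ in a fixed countable set that is dense for these finitely many functionals.

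Outside probability $n^{-20}$, the true $P$ satisfies the same inequalities with $\lambda$ in place of $2\lambda$. Then $Q$ exists, and

$$
|\langle\gamma_{b,m},S_P-S_Q\rangle|\le3\lambda\sigma_{b,m}. \tag{10}
$$

From now on, condition on such a $Y^0$, and write $\theta_i'=nq_i$.

Partition each $J_b$ into a left part $J_b^-$ and a right part $J_b^+$. Indices outside the cut slot go to their own side. For indices in the cut slot, taken in order, choose $s_i\in\{0,1\}$ so that all partial sums of $s_i-\psi_b(\theta_i')$ lie in $(-1,0]$. Put $i$ in $J_b^+$ when $s_i=1$. Define the groups

$$
G_b=J_b^+\cup J_{b+1}^-,\qquad G_*=J_*\cup J_{b_0}^- .
$$

These groups partition the indices, and $|G_b|\ge k_b$. Every nonempty group is active.

**Step 4: regrouping.** For a polynomial $f$, define

$$
\mathcal M_b^+(\theta;f)=|J_b^+|f(a_b)+\sum_{i\in J_b}\psi_b(\theta_i)\big(f(\theta_i)-f(a_b)\big),
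$$

$$
\mathcal M_b^-(\theta;f)=\sum_{i\in J_b}f(\theta_i)-\mathcal M_b^+(\theta;f).
$$

In a dense cell, the choice of cut slot and (7) give

$$|J_b^\pm|\ge d,\qquad |\mathcal M_b^\pm(\theta;t_b^m)|\le|J_b^\pm|\,C^m\quad(m\le d).$$

Apply Lemma 2 in the coordinate $t_b$, prescribing zero for the power sums of degree above $d$. We obtain conjugation-closed families $\xi_b^\pm$, of sizes $|J_b^\pm|$, with $|t_b(z)|\le C$ for all their entries $z$, such that

$$
\sum_{z\in\xi_b^\pm}f(z)=\mathcal M_b^\pm(\theta;f)\qquad\text{whenever }\deg f\le d. \tag{11}
$$

In a sparse cell, let $\xi_b^\pm=\theta_{J_b^\pm}$. By (7), identity (11) then holds up to negligible errors for the polynomials of Step 2. The families $\xi_b^\pm$ depend on $P$, and they are used only in the analysis.

Fix the constant $C_0$ of Proposition 1 to be at least twice every constant that appears in this subsection as a radius or as the base of a power $C^m$. Those constants do not depend on $C_0$.

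In a dense cell, $\xi_b^-\cup\xi_b^+$ and $\theta_{J_b}$ have the same first $d$ power sums. Their higher power sums in $t_b$ differ by at most $2n(C_0/2)^m$. Proposition 1 therefore gives

$$\|\mathsf p(\xi_b^-)\mathsf p(\xi_b^+)-\mathsf p(\theta_{J_b})\|_1\le n^{-50}.$$

Now regroup the families as

$$\zeta_b=\xi_b^+\cup\xi_{b+1}^-,\qquad \zeta_*=\theta_{J_*}\cup\xi_{b_0}^-.$$

By (2) and commutativity,

$$
\Big\|\mathsf H_{n/L}(P)-\mathsf p(\zeta_*)\prod_{b}\mathsf p(\zeta_b)\Big\|_1\le n^{-40}. \tag{12}
$$

We next identify the power sums of $\zeta_b$. Take $f$ as in Step 2. By (7), the terms $U_{b,m}(\theta_i)$ are as follows, up to a negligible total error:

| Location of $i$ | Value of $U_{b,m}(\theta_i)$ |
|---|---|
| below cell $b$ | $0$ |
| in $J_b$ | $\psi_b(\theta_i)(f(\theta_i)-f(a_b))$ |
| in $J_{b+1}$ | $(1-\psi_{b+1}(\theta_i))(f(\theta_i)-f(a_{b+1}))+f(a_{b+1})-f(a_b)$ |
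| above cell $b+1$ | $f(a_{b+1})-f(a_b)$ |

Hence $\mathcal M_b^+(\theta;f)+\mathcal M_{b+1}^-(\theta;f)$ equals $\sum_iU_{b,m}(\theta_i)$ plus a constant that does not depend on $P$, up to a negligible error.

For the fitted means $\theta'$, summation by parts with the rounding of Step 3 gives

$$
e_{b,m}:=\mathcal M_b^+(\theta';f)+\mathcal M_{b+1}^-(\theta';f)-\sum_{i\in G_b}f(\theta_i'),\qquad |e_{b,m}|\le C^m .
$$

The number $e_{b,m}$ is known to the kernel. Combining these facts with (11) and Lemma 4, we obtain, for $m\le d$,

$$
\delta_{b,m}:=\sum_{z\in\zeta_b}f(z)-\sum_{i\in G_b}f(\theta_i')=\langle\gamma_{b,m},S_P-S_Q\rangle+e_{b,m}+\text{negligible}. \tag{13}
$$

The same argument gives (13) for $b=*$, with $|e_{*,m}|\le(C\lambda^{20})^m$.

**Step 5: sampling.** Consider a nonempty group $G_b$ with $b\ne*$, and put $K=|G_b|$. Apply Proposition 1 with the real means $\theta'_{G_b}$ and the complex means $\zeta_b$. Estimate $\delta_b=(\delta_{b,m})_m$ by

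$$
\hat\delta^{\,a}_{b,m}=\langle\gamma_{b,m},Y^a-S_Q\rangle+e_{b,m}\quad(m\le d),\qquad \hat\delta^{\,a}_{b,m}=0\quad(m>d).
$$

Use $d$ of the remaining copies $Y^a$ for even $b$, and the other $d$ for odd $b$. By the support statement in Lemma 4, all these estimates are independent.

For $m>d$ we have $|\delta_{b,m}|\le2n(C_0/2)^m$. Together with (13), this shows that the bias is at most $n^{-50}$ in the norm of Proposition 1.

By (8), $\sigma_{b,m}\le C^m\sqrt{\lambda wK}$. Using (10) and Gaussian tails, both $\|\delta_b\|$ and $\|\hat\delta_b^{\,a}\|$ are at most

$$
C\lambda^{-9/2}\cdot\lambda\sqrt{\lambda w}=C/\lambda
$$

outside probability $e^{-c\lambda^2}$. The second moment of $\|\hat\delta_b^{\,a}\|$ is bounded. So Lemma 3 generates a histogram whose law is within $Cn^{-50}$ of $\mathsf p(\zeta_b)$, independently for different $b$.

For the group $G_*$, sample directly from $\mathsf p(\theta'_{G_*})$. Put $W_m=\sum_{i\in G_*}(\theta'_i)^m$. All means in $\zeta_*$ and $\theta'_{G_*}$ have modulus at most $C\lambda^{20}$. For $m\le d$, relations (9), (10) and (13) give

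$$|\delta_{*,m}|\le\lambda^{40m}\sqrt{1+W_m}.$$

For $m>d$, the same bound follows from $|\delta_{*,m}|\le Cn(C\lambda^{20})^m$. Proposition 2 with $B=\lambda^{40}$ now gives

$$\|\mathsf p(\zeta_*)-\mathsf p(\theta'_{G_*})\|_1\le C\lambda^{-10}.$$

Finally, pool the histograms generated for all the groups. By (2) and (12), the output law is within $C\lambda^{-10}\le1/\log n$ of $\mathsf H_{n/L}(P)$.

The construction uses $Y$ only through the values $\langle\gamma_{b,m},Y\rangle$ for active $b$ and $m\le d$. There are $O(n^{1/3}\log n)$ of them. ∎

### C.3 Proof of Theorem 2

For the right inequality, apply $\mathsf K_2$ and then a nearly minimax rule for $\mathsf H_{n/L}$.

For the left inequality, split the sample into two halves of size $nL$. From the first half, extract $T=\lambda^3$ independent samples of size $2n$. Let $\hat\theta_1\ge\hat\theta_2\ge\cdots$ be the sorted pooled counts divided by $2T$. Sorting is a contraction in the maximum norm, so Lemma 1(a) gives

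$$\max_i|\sqrt{\hat\theta_i}-\sqrt{np_i}|\le1/2$$

outside probability $n^{-2}$.

Let $\hat F(j)$ be the average of $\sum_i\binom{N_i}j2^{-N_i}$ over the $T$ samples. Each summand has mean $\mathrm{poi}(j,np_i)$ and lies in $[0,j^{-1/2}]$. A Chernoff bound gives

$$\sqrt j\,|\hat F(j)-F_P(j)|\le\tfrac12\big(1+\sqrt jF_P(j)\big)\qquad\text{for all }j\le4n,$$

again outside probability $n^{-2}$.

Put $\hat V(j)=\sqrt j+j\hat F(j)$. With probability at least $1-1/n$, the true $P$ belongs to

$$
\Big\{Q:\ \max_i|\sqrt{nq_i}-\sqrt{\hat\theta_i}|\le\tfrac12,\quad\tfrac12\hat V(j)\le V_Q(j)\le2\hat V(j)\ \ \forall j\le4n\Big\}.
$$

Choose any member $R$ of this set. The pilot takes countably many values, so this choice is measurable. The whole set lies in $\mathcal N_n(R)$. Apply $\mathsf K_1$ to the second half of the sample, followed by a nearly minimax Gaussian rule for $\Theta\cap\mathcal N_n(R)$. The total added risk is at most $2/n$. ∎

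### C.4 Proof of Theorem 3

Let $K=\lfloor\frac1{25}\log n\rfloor$ and $M=\lfloor n^{1/4}\rfloor$. Let $T_K$ be the Chebyshev polynomial. Let $u_1,\dots,u_K$ be the ordered roots of $T_K$, and let $u_1',\dots,u_K'$ be those of $T_K-\frac12$.

All these roots lie in $[-1,1]$, and $|u_i-u_i'|\le1/K$. The two polynomials differ only in their constant terms. So the two families have equal power sums of orders below $K$, with $\sum_iu_i=\sum_iu_i'=0$, and

$$\Big|\prod_iu_i-\prod_iu_i'\Big|=2^{-K}.$$

Put $x_b=(bs)^2$ for $b\le M$, where $s$ is chosen so that $K\sum_bx_b=n_0$. Then $s^2\ge n^{1/5}$. Let $R$ have the masses $(x_b+\sqrt{x_b}\,u_i)/n_0$, for $b\le M$ and $i\le K$. Define $P$ in the same way, using $u_i'$.

**The histograms at sample size $n_0$ are distinguishable.** By Lemma 1(a), outside probability $n^{-1}$, every count in group $b$ satisfies $|\sqrt N-bs|<s/2$. On this event, the groups can be read from the unlabeled histogram.

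Consider the statistic

$$
\frac1M\sum_{b\le M}\ \prod_{i\le K}\frac{N_{b,i}-x_b}{\sqrt{x_b}} .
$$

Its mean is $\prod_iu_i$ under $R$ and $\prod_iu_i'$ under $P$. Each factor has second moment at most $3$, so its variance is at most $3^K/M$. By Chebyshev's inequality, thresholding at the midpoint has total error at most

$$8\cdot12^K/M+2/n\le n^{-1/10}.$$

**The expected histograms at sample size $n$ are close.** Put $\kappa=n/n_0=(\log n)/C$. At sample size $n$, group $b$ has means $x+\sqrt{\kappa x}\,u_i$ under $R$, where $x=\kappa x_b$. Let $\Delta_b(j)$ be the contribution of this group to $F_P(j)-F_R(j)$. We use the identity

$$
\sum_{j\ge0}\frac{\mathrm{poi}(j,x+v)\,\mathrm{poi}(j,x+v')}{\mathrm{poi}(j,x)}=e^{vv'/x}.
$$

Together with Cauchy–Schwarz, it gives

$$
\Big(\sum_j|\Delta_b(j)|\Big)^2\le\sum_{l\ge K}\frac{\kappa^l}{l!}\Big(\sum_i(u_i')^l-\sum_iu_i^l\Big)^2\le8K^2\Big(\frac{e\kappa}K\Big)^K\le n^{-30}
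$$

when $C$ is large enough. Summing over $b$ yields $\sum_j|F_P(j)-F_R(j)|\le n^{-14}$.

This bound gives the variance condition in the definition of $\mathcal N_n(R)$. The other condition holds because the square roots of corresponding means differ by at most $\sqrt\kappa/K\le1$. Finally, $V_R\ge1$ and $|S_P(j)-S_R(j)|\le n^{-14}$ for every $j$, which gives the bound for the Gaussian model. ∎
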